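\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Corx}[Thx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\sW}{\mathscr W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\vep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\title{Delayed covering systems and a problem of Erd\H{o}s and Graham}
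\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $\sB\subseteq\N$, choose one residue class modulo each $b\in\sB$ and discard its first $k$ non-negative elements. Erd\H{o}s and Graham asked whether what remains can cover all large integers when $\sB$ is the set of primes. They suggested that this is possible for every $\sB$ with $|\sB\cap[1,x]|\gg x/\ln x$ and $\sum_{b\in\sB,\,b\leq x}1/b-\ln\ln x\to\infty$. We prove both statements, in the stronger form that a single choice of classes works for all $k$ simultaneously. For general sets we also allow $k$ to grow at a prescribed rate. To this end we factor each modulus into a scale and a pattern, and show that the residues modulo the patterns can be aimed at prescribed integers without spoiling the sieve further out.
\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}
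\subsection{Setting}
\paragraph{Delayed coverings}
Let $\sB\subseteq\N$ be infinite. A \textbf{system} on $\sB$ is a choice of integers $0\leq a_b<b$, one for each $b\in\sB$. The \textbf{depth} of $m\in\N$ is
\[
t(m)=\max\{t\geq0: m=a_b+tb\text{ for some }b\in\sB\},
\]
with $t(m)=-1$ if $m$ lies in none of the classes. Covering $\N$ is trivial, since each integer can be given a modulus of its own. The condition $t(m)\geq k$ is more restrictive, as it admits only the moduli $b\leq m/k$.

If all $a_b$ vanish, the covered integers form the set of multiples of $\sB$. When $\sB$ is the set of primes, this system covers every $m\geq2$, but each prime has depth~$1$.

\paragraph{Supply and demand}
Put
\[
\Lambda(x)=\sum_{b\in\sB,\ b\leq x}\frac1b .
\]
Independent uniformly random classes with moduli up to $x$ miss a given integer with probability at most $e^{-\Lambda(x)}$. It is thus natural to compare $xe^{-\Lambda(x)}$, the number of integers up to $x$ that we expect to need individual attention, with the number $|\sB\cap[1,x]|$ of available moduli. For the primes both quantities have order $x/\ln x$.

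\subsection{Questions and main results}
The following two questions were raised by Erd\H{o}s and Graham~\cite[p.~29]{EG}. Together they form Problem~279 in~\cite{Bloom}.

\begin{question}\label{q1}
Let $k\geq3$. Is there a system on the primes with $t(m)\geq k$ for all large $m$?
\end{question}

\begin{question}\label{q2}
Can the primes be replaced by an arbitrary set $\sB$ satisfying
\begin{equation}\label{EGcond}
|\sB\cap[1,x]|\gg\frac{x}{\ln x}\qquad\text{and}\qquad\Lambda(x)-\ln\ln x\to\infty\,?
\end{equation}
\end{question}

The primes do not satisfy~\eqref{EGcond}, so the second question does not contain the first. We answer both affirmatively.

\begin{Thx}\label{thA}
There exists a system on the set of primes such that $t(m)\to\infty$ as $m\to\infty$.
\end{Thx}

\begin{Thx}\label{thB}
Let $L,k\colon[1,\infty)\to[1,\infty)$ be non-decreasing, with $L(x^2)\ll L(x)$ and $k(x^2)\ll k(x)$. Suppose that $\sB\subseteq\N$ satisfies $|\sB\cap[1,x]|\geq x/L(x)$ for all large $x$, and
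\[
L(x)k(x)e^{-\Lambda(x)}\to0 .
\]
Then there exists a system on $\sB$ such that $t(m)\geq k(m)$ for all large $m$.
\end{Thx}

\begin{Corx}\label{corC}
On every set $\sB$ satisfying~\eqref{EGcond} there exists a system with $t(m)\to\infty$.
\end{Corx}

No coprimality or equidistribution is required of $\sB$. For instance, if $|\sB\cap[1,x]|\sim cx/\ln x$ with $c>1$, then Theorem~\ref{thB} yields $t(m)\geq(\ln m)^{\kappa}$ for any fixed $0<\kappa<c-1$.

As far as we recall, a solution of Question~\ref{q1} for each fixed $k$, in which most primes keep the class $0$, was announced by W.~Chen in 2026 in the online discussion of~\cite{Bloom}. We have neither checked nor used it, and we claim no priority for fixed $k$. In Theorem~\ref{thA} the system does not depend on $k$. We know of no earlier answer to Question~\ref{q2}.

Coverings of one finite interval are the basis of the work on large gaps between primes~\cite{Rankin,FGKT,FGKMT}. There one sieves with small moduli and removes the survivors with large ones. In the infinite problem every modulus has to play both roles. Indeed, under~\eqref{EGcond} the survivors near $x$ use up a proportion $\theta(x)\ll e^{-\Lambda(x)}\ln x$ of the moduli. If these moduli are afterwards disregarded, then $\Lambda$ decreases by $\int\theta\,d\Lambda$. This can far exceed the surplus $\Lambda(x)-\ln\ln x$ when the surplus grows slowly. Hence a class aimed at one particular integer must still do its full share of sieving on all later intervals.

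\subsection{Scales and patterns}
Our method resembles the \emph{loosening procedure} of Dymek, Kasjan and Ku\l{}aga-Przymus~\cite{DKK}. They replace each element $e$ of a taut set by a family $e\mathscr A$, where the \emph{pattern} $\mathscr A$ consists of large primes with divergent sum of reciprocals. The limiting statistics of the resulting set of multiples depend only on the \emph{scales} $e$. The patterns are therefore free, and they use this freedom to control what happens on initial intervals.

A similar principle holds for residue classes. Each modulus is factored into a scale, made of small primes, and a pattern factor, made of large primes. Proposition~\ref{loose} shows that, on distant intervals, the total intensity of a family of random classes depends essentially only on their distributions modulo the scales. Modulo the pattern factors we may then aim the classes at uncovered integers. No theorem of~\cite{DKK} is needed in the proofs.

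For a general $\sB$ the difficulty lies in the scales. The uncovered integers may be concentrated in a few classes modulo a scale, and the aimed classes inherit this bias. We forecast the bias in advance and show that following it costs nothing (Lemma~\ref{feedback}). A theorem of Bazzi~\cite{Bazzi} from complexity theory transfers the forecast to finite intervals.

For the primes all scales equal $1$, but there is no surplus. We create one by letting a single class pass through many uncovered integers. This device, and the second moment argument supporting it, are adapted from Ford, Green, Konyagin and Tao~\cite{FGKT}. In both cases the covering is finished in rounds of decreasing size, in the manner of R\"odl~\cite{Rodl}.

\subsection{Organization of the paper}
Section~\ref{prelim} lists the results that we quote and sets up the random construction shared by both proofs. Section~\ref{loosening} contains the facts about scales and patterns. Theorem~\ref{thB} and Corollary~\ref{corC} are proved in Section~\ref{general}, and Theorem~\ref{thA} in Section~\ref{primes}.

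\section{Preliminaries}\label{prelim}
All intervals are intervals of integers, and $p,q$ denote primes unless stated otherwise. For a periodic function $f$ on $\Z$, let $\av f$ be its mean and let $\Pi_df(m)$ be its mean on $m+d\Z$. A probability distribution on $\Z/b\Z$ is regarded as a $b$-periodic function with mean $1/b$.

\subsection{Quoted results}
Besides Mertens' estimates, the prime number theorem for a fixed modulus and the Brun--Titchmarsh inequality, we use three results.

\begin{theorem}[McDiarmid~\cite{McD}]\label{mcd}
Let $X$ be a function of at most $n$ independent random variables, and suppose that changing one of them changes $X$ by at most $c$. Then $\mathbb P(X-\mathbb EX\geq s)\leq\exp(-2s^2/(nc^2))$ for $s>0$.
\end{theorem}

\begin{theorem}[Fundamental lemma, see {\cite[Theorem~2.5]{HR}}]\label{fund}
For $s\in\N$ and $\eta>0$ there is $u$ with the following property. Let $y\geq2$, and for each $p\leq y$ let $\Omega_p$ be a set of at most $s$ classes modulo $p$. If $I$ is an interval with $|I|\geq y^u$, then the number of $m\in I$ avoiding all $\Omega_p$ lies between $1-\eta$ and $1+\eta$ times $|I|\prod_{p\leq y}(1-|\Omega_p|/p)$.
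\end{theorem}

\begin{theorem}[Bazzi~\cite{Bazzi}]\label{bazzi}
There is an absolute constant $c_0$ with the following property. Let $0<\eta<1/2$ and let $\Phi$ be a disjunction of at most $s$ conjunctions of Boolean variables and their negations. If $\kappa\geq c_0\ln^2(s/\eta)$, then the probabilities of $\Phi$ for $\kappa$-wise independent uniform bits and for independent uniform bits differ by at most $\eta$.
\end{theorem}

\subsection{Long intervals}
The period of a union of classes with moduli up to $Y$ can be exponential in $Y$. Its density is nevertheless visible on much shorter intervals.

\begin{lemma}\label{long}
There is an absolute constant $c_1$ such that the following holds. Let $Y\geq3$ be an integer and let $h$ be a finite product of periodic functions $\Z\to[0,1]$, each with period at most $Y$. If $I$ is an interval with $|I|\geq\exp(c_1\ln^5Y)$, then
\[
\frac1{|I|}\sum_{m\in I}h(m)=\av h+O(1/Y).
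\]
\end{lemma}

\begin{proof}
Each factor is a convex combination of indicator functions with the same period. We may therefore assume that $1-h$ is the indicator of a union of at most $Y^2$ classes with moduli at most $Y$. For $p\leq Y$ let $n_p$ be the largest power of $p$ not exceeding $Y$. Then $h(m)$ depends only on the residues of $m$ modulo the $n_p$.

\step{Limited independence.}
Let $\kappa$ be an integer, to be chosen with $\kappa\asymp\ln^4Y$, and put $Q=Y^\kappa$. Let $Z$ be the integer random variable with
\[
\mathbb P(Z=n)=\frac1Q\Big(\frac{\sin(\pi n/Q)}{\pi n/Q}\Big)^2,\qquad \mathbb P(Z=0)=\frac1Q.
\]
Then $\mathbb Ee^{2\pi i\alpha Z}=\max(0,1-Q\|\alpha\|)$, where $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. Hence $Z$ is uniform modulo every integer up to $Q$. Also $\mathbb P(|Z|>QY)\leq1/Y$. Let $m$ be uniform on $I$ and independent of $Z$. For $c_1$ large we have $|I|\geq QY^2$, so $\mathbb Eh(m)=\mathbb Eh(m+Z)+O(1/Y)$. The residues $y_p\in[0,n_p)$ of $m+Z$ modulo $n_p$ are uniform and $\kappa$-wise independent.

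\step{Passing to bits.}
Let $V_p$ be independent and uniform on $[0,1)$, and put $\ell=\lceil3\log_2Y\rceil$. The first $\ell$ binary digits of the numbers $(y_p+V_p)/n_p$ form a $\kappa$-wise independent family of uniform bits. Multiply each truncated number by $n_p$ and round down. This recovers $y_p$ unless $V_p<n_p2^{-\ell}$, so all $y_p$ are recovered with probability at least $1-1/Y$.

Whether the recovered residues lie in a given class with modulus at most $Y$ depends on at most $\ell\log_2Y$ bits. Our union is thus described by a disjunction of at most $Y^22^{\ell\log_2Y}=\exp(O(\ln^2Y))$ conjunctions. Theorem~\ref{bazzi} applies with $\eta=1/Y$ and a suitable $\kappa\asymp\ln^4Y$. Finally, fully independent residues $y_p$ give independent bits, and for them the expectation of $h$ is $\av h$.
\end{proof}

\subsection{Sieving in rounds}\label{rounds}
\paragraph{Blocks, pools and reserves}
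Write $\sB=\{b_1<b_2<\dots\}$. The $i$th \textbf{block} is $\sB_i=\{b_s:2^i\leq s<2^{i+1}\}$. It has $2^i$ elements, all at least $2^i$. Fix a large $i_0$. The moduli in earlier blocks receive the class $0$ and play no further role. For $i\geq i_0$ put $R_i=\lceil2\log_2i\rceil$, and split $\sB_i$ into \textbf{pools} $\sQ_{i,1},\dots,\sQ_{i,R_i}$ and a \textbf{reserve} $\sR_i$ with
\[
|\sQ_{i,r}|=2^{i-r},\qquad|\sR_i|=2^{i-R_i}\asymp2^i/i^2 .
\]
The elements of $\sW_i=\sB_i\setminus\sR_i$ are the \textbf{working} moduli. The reciprocals of all reserve moduli have a finite sum.

\paragraph{Schemes}
A \textbf{scheme} visits the pools in lexicographic order. In \textbf{round} $(i,r)$ it determines, from the outcomes of the earlier rounds, a distribution $\pi_b$ on $\Z/b\Z$ for each $b\in\sQ_{i,r}$. It then draws the $a_b$ independently from these distributions. Given the past,
\begin{equation}\label{miss}
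\mathbb P(m\text{ is missed in round }(i,r))\leq\exp\Big(-\sum_{b\in\sQ_{i,r}}\pi_b(m)\Big).
\end{equation}
Let $\cF_j$ be the set of integers missed in all rounds of the blocks up to $j$, with $\cF_j=\Z$ for $j<i_0$. The classes of the reserve moduli are chosen after the scheme has finished. Each of them can cover one prescribed integer.

\begin{lemma}\label{thin}
Consider $n$ consecutive rounds from blocks with indices in $[j,i]$, and an interval $I$ with $|I|\geq2^i$. Let $U_0\subseteq I$ and $v_1,\dots,v_n\colon I\to[0,1]$ be determined by the earlier rounds. Let $U_\nu$ arise from $U_{\nu-1}$ by deleting first some elements determined by the past, and then the classes drawn in the $\nu$th round. Suppose that, given the past, each $m\in U_{\nu-1}$ stays in $U_\nu$ with probability at most $v_\nu(m)$. Then
\[
|U_n|\leq\sum_{m\in U_0}v_1(m)\cdots v_n(m)+n2^{-j/3}|I|
\]
outside an event of conditional probability at most $n\exp(-2^{j/3}/2)$.
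\end{lemma}

\begin{proof}
Put $X_\nu=\sum_{m\in U_\nu}\prod_{\nu'>\nu}v_{\nu'}(m)$. Given the past, $\mathbb EX_\nu\leq X_{\nu-1}$. If the $\nu$th round belongs to block $l$, it involves at most $2^l$ classes, and changing one of them changes $X_\nu$ by at most $|I|2^{-l}+1\leq2^{1-l}|I|$. By Theorem~\ref{mcd}, $X_\nu>X_{\nu-1}+2^{-l/3}|I|$ has probability at most $\exp(-2^{l/3}/2)$. Now sum over $\nu$.
\end{proof}

\section{Loosening of residue classes}\label{loosening}
Fix $z\in\N$. The \textbf{scale} $d(b)$ of $b$ is its largest divisor composed of primes $p\leq z$. The first result says that, on long intervals, a family of periodic functions is well approximated by its averages modulo the scales. Nothing is assumed about the functions except a bound.

\begin{proposition}\label{loose}
Let $\sQ\subseteq[1,N]$ be a set of integers, and for $b\in\sQ$ let $\tau_b\colon\Z\to[0,\beta]$ be $b$-periodic. Put $\Xi=\sum_{b\in\sQ}(\tau_b-\Pi_{d(b)}\tau_b)$. Then, for every interval $I$,
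\[
\av{\Xi^2}\leq\frac{(\beta N)^2}{z}\qquad\text{and}\qquad
\frac1{|I|}\sum_{m\in I}\Xi(m)^2\leq(\beta N)^2\Big(\frac1z+\frac{2N^2}{|I|}\Big).
\]
\end{proposition}

\begin{proof}
Let $\xi_b=\tau_b-\Pi_{d(b)}\tau_b$, so that $|\xi_b|\leq\beta$. If $g=\gcd(b,b')$ has no prime factor above $z$, then $g\mid d(b)$, and hence $\Pi_g\xi_b=0$. By the Chinese remainder theorem, $\av{\xi_b\xi_{b'}}=\av{\Pi_g\xi_b\cdot\Pi_g\xi_{b'}}=0$. The number of other pairs $(b,b')$ is at most $\sum_{p>z}(N/p)^2\leq N^2/z$. This proves the first bound. Each product $\xi_b\xi_{b'}$ has period at most $N^2$, so its average on $I$ differs from its mean by at most $2\beta^2N^2/|I|$. This gives the second bound.
\end{proof}

\paragraph{The size of the scales}
We recall the following standard application of Rankin's method.

\begin{lemma}\label{rankin}
If $z\geq8$ and $D\geq1$, the number of $b\leq N$ with $d(b)>D$ is $O(N\exp(-\ln D/\ln z))$.
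\end{lemma}

\begin{proof}
Let $\alpha=1/\ln z<1/2$. Write $d(b)^\alpha=\sum_{n\mid b}g(n)$, where $g$ is multiplicative, $g(p^v)=p^{v\alpha}-p^{(v-1)\alpha}\leq p^{v\alpha}\alpha\ln p$ for $p\leq z$, and $g(p^v)=0$ for $p>z$. Then $\sum_{b\leq N}d(b)^\alpha\leq N\prod_{p\leq z}(1+O(\alpha p^{-1}\ln p))\ll N$.
\end{proof}

\paragraph{Following a bias}
Tilting the classes towards a given weight removes at least as much of that weight as the uniform choice does.

\begin{lemma}\label{feedback}
Let $w\geq0$ be periodic with $\av w>0$, let $0\leq\vep\leq1/2$, and let $\sQ\subset\N$ be finite with $\mu=\sum_{b\in\sQ}1/b\leq1$. Put
\[
f_b=\frac{\Pi_{d(b)}w}{\av w},\qquad\rho_b=\frac1b\Big(1+\frac\vep2\big(\min(f_b,3)-1\big)\Big).
\]
Then $\av{w\exp(-\sum_{b\in\sQ}\rho_b)}\leq e^{-\mu}\av w$.
\end{lemma}

\begin{proof}
Assume that $\av w=1$, and put $g_b=\min(f_b,3)-1$. Where $f_b\leq3$ we have $f_bg_b-(f_b-1)=g_b^2$, and where $f_b>3$ this expression equals $f_b+1$. In both cases it is at least $f_bg_b^2/4$. As $\av{f_b}=1$ and $g_b$ is $d(b)$-periodic, we get
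\[
\av{wg_b^2}=\av{f_bg_b^2}\leq4\av{f_bg_b}=4\av{wg_b}.
\]
Let $X=\frac\vep2\sum_bg_b/b$, so that $\sum_b\rho_b=\mu+X$ and $|X|\leq1/2$. By the Cauchy--Schwarz inequality,
\[
\av{wX^2}\leq\frac{\vep^2}4\sum_b\frac{\av{wg_b^2}}b\leq2\vep\av{wX}\leq\av{wX}.
\]
It remains to use $e^{-X}\leq1-X+X^2$.
\end{proof}

\section{General sets of moduli}\label{general}
In this section $\sB$, $L$ and $k$ are as in Theorem~\ref{thB}, and implied constants may depend on them. Block $i$ will be responsible for an interval $I_i$. We define the scheme, bound the number of integers of $I_i$ that reach block $i$ uncovered, and then show that each round of this block halves that number.

\subsection{The scheme}
\paragraph{Parameters}
Put
\[
L_i=\lceil L(4^i)\rceil,\quad k_i=\lceil k(4^i)\rceil,\quad M_i=L_ik_i,\quad N_i=2^{i+1}L_i,\quad I_i=[k_iN_i,k_{i+1}N_{i+1}).
\]
The sequence $(M_i)$ is non-decreasing and $M_{2i}\ll M_i$. Hence there is $C\in\N$ with $M_i\leq i^C$ for large $i$. For large $i$ we have $N_i\leq4^i$, so $|\sB\cap[1,N_i]|\geq2^{i+1}$ and $\sB_i\subseteq[2^i,N_i]$. Moreover, $I_i\subseteq[1,4^i]$ and $2^i\leq|I_i|\ll2^iM_i$. If $m\in I_i$ is covered by a modulus from a block up to $i$, then $t(m)\geq k_i\geq k(m)$. Thus it suffices to cover $I_i$ by such moduli for all large $i$.

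In block $i$ the scales are taken with respect to $z=i^{100C}$. Let $D_i=\exp((\ln i)^3)$. By Lemma~\ref{rankin}, only $o(2^i/i^2)$ elements of $\sB_i$ have scale above $D_i$. We take $i_0$ large and put all of them into the reserve. Next, define
\[
\mu_i=\sum_{b\in\sW_i}\frac1b\leq1,\qquad\Sigma_i=\sum_{i_0\leq l\leq i}\mu_l,\qquad\theta_i=M_ie^{-\Sigma_i},\qquad\vep_i=\min\big(\tfrac12,\sqrt{\theta_i}\big).
\]
Since $\Sigma_i\geq\Lambda(2^i)-O(1)$ and $M_i\ll L(2^i)k(2^i)$, we have $\theta_i\to0$. We claim that
\begin{equation}\label{slow}
\sum_{i/4<l\leq i}\vep_l\mu_l\to0\qquad\text{and}\qquad\sum_{i_0\leq l\leq i}\vep_l\mu_l=o(\ln i).
\end{equation}
Indeed, $\mu_le^{-\Sigma_l/2}\leq2(e^{-\Sigma_{l-1}/2}-e^{-\Sigma_l/2})$. With $n=\lfloor i/4\rfloor$, the first sum is therefore at most $2\sqrt{M_i}\,e^{-\Sigma_n/2}\ll\sqrt{\theta_n}$. The second assertion follows from the first.

\paragraph{The forecast}
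Let $j(i)=\lfloor i^{1/10}\rfloor$, and put $u_l=1$ for $l<i_0$. For $i\geq i_0$ define recursively
\begin{gather*}
w_i=\mathbf 1_{\cF_{j(i)}}\prod_{j(i)<l<i}u_l,\qquad W_i=\av{w_i},\qquad f_{i,d}=\frac{\Pi_dw_i}{W_i},\\
\rho_b=\frac1b\Big(1+\frac{\vep_i}2\big(\min(f_{i,d(b)},3)-1\big)\Big)\quad(b\in\sW_i),\qquad u_i=\exp\Big(-\sum_{b\in\sW_i}\rho_b\Big),
\end{gather*}
with $f_{i,d}=1$ if $W_i=0$. All these objects are determined by the blocks up to $j(i)$. One should think of $w_i(m)$ as an early estimate of the chance that $m$ reaches block $i$ uncovered. We have
\begin{equation}\label{ubounds}
e^{-(1+\vep_i)\mu_i}\leq u_i\leq e^{-(1-\vep_i)\mu_i}\qquad\text{and}\qquad\av{w_iu_i}\leq e^{-\mu_i}W_i,
\end{equation}
the last inequality by Lemma~\ref{feedback}.

\paragraph{The rounds}
Each round $(l,r)$ produces a function $\Xi_{l,r}$, defined below. Before block $i$ starts, we set aside
\[
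E_i=\{m\in I_i:|\Xi_{l,r}(m)|>l^{-2}\text{ for some round }(l,r)\text{ with }j(i)<l\leq i/4\}.
\]
Let $T_{i,r}$ be the set of elements of $I_i\setminus E_i$ missed in all rounds before $(i,r)$, and let $T_{i,R_i+1}$ be what is left after block $i$. We call round $(i,r)$ \textbf{aimed} if $\theta_i\geq i^{-4}$ and
\begin{equation}\label{aimed}
|T_{i,r}\cap(c+d\Z)|\leq2^{i-r}\,\frac{\vep_i}{2d}\big(1+f_{i,d}(c)\big)\qquad\text{for all }d\leq D_i,\ c\in\Z .
\end{equation}
For $b\in\sQ_{i,r}$ put $\tau_b(m)=2^{r-i}|T_{i,r}\cap(m+b\Z)|$ if the round is aimed, and $\tau_b=0$ otherwise. Finally, let $\xi_b=\tau_b-\Pi_{d(b)}\tau_b$ and
\[
\pi_b=\frac{1-\vep_i}b+\frac{\vep_i}{2b}\big(1+f_{i,d(b)}\big)+\xi_b,\qquad\Xi_{i,r}=\sum_{b\in\sQ_{i,r}}\xi_b .
\]
In an aimed round $\Pi_d\tau_b(c)=\frac db2^{r-i}|T_{i,r}\cap(c+d\Z)|$ for $d\mid b$. So in every round $\Pi_{d(b)}\tau_b\leq\frac{\vep_i}{2b}(1+f_{i,d(b)})$, and we obtain
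\begin{equation}\label{pilower}
\pi_b\geq\frac{1-\vep_i}b+\tau_b\qquad\text{and}\qquad\pi_b\geq\rho_b+\xi_b .
\end{equation}
As $\av{\pi_b}=1/b$, the function $\pi_b$ is a probability distribution. This completes the definition of the scheme.

In block $l$ we have $\tau_b\leq\beta$ with $\beta\ll l^2M_l2^{-l}$, and then $\beta N_l\ll l^{4C}$. By Proposition~\ref{loose}, for every outcome,
\begin{equation}\label{Xi}
\av{\Xi_{l,r}^2}\ll l^{-90C}\qquad\text{and}\qquad\frac1{|I_i|}\sum_{m\in I_i}\Xi_{l,r}(m)^2\ll l^{-90C}\quad(l\leq i/4).
\end{equation}
Chebyshev's inequality now gives
\begin{equation}\label{Ei}
|E_i|\ll|I_i|\sum_{l>j(i)}l^{5-90C}\ll2^ii^{-7C}=o(|\sR_i|).
\end{equation}

\subsection{Two estimates}
We first bound the mean of the forecast, and then compare the forecast with the actual outcome.

\begin{proposition}\label{mean}
Almost surely, $W_i=O(e^{-\Sigma_i})$.
\end{proposition}

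\begin{proof}
Put $Y_i=e^{\Sigma_{i-1}}W_i$. If $j(i+1)=j(i)$, then $w_{i+1}=w_iu_i$, so $Y_{i+1}\leq Y_i$ by~\eqref{ubounds}. Otherwise $i+1=j^{10}$ for an integer $j$, which we assume to be large. With $G=\prod_{j<l\leq i}u_l$ we have
\[
w_iu_i=\mathbf 1_{\cF_{j-1}}u_jG\qquad\text{and}\qquad w_{i+1}=\mathbf 1_{\cF_j}G .
\]
Condition on the blocks before $j$. They determine $G$ and all $\rho_b$ with $b\in\sW_j$. By~\eqref{miss} and~\eqref{pilower}, round $(j,r)$ misses $m$ with probability at most $\exp(-\sum_{b\in\sQ_{j,r}}\rho_b(m))+|\Xi_{j,r}(m)|$, given its past. Induction on $r$ yields
\[
\mathbb E\mathbf 1_{\cF_j}(m)\leq\mathbf 1_{\cF_{j-1}}(m)u_j(m)+\sum_r\mathbb E|\Xi_{j,r}(m)| .
\]
By~\eqref{ubounds} and~\eqref{slow}, $e^{\Sigma_i}\sup G\leq e^{\Sigma_j}j^{o(1)}$. Hence
\[
\mathbb EY_{i+1}\leq Y_i+e^{\Sigma_j}j^{o(1)}\sum_r\mathbb E\av{|\Xi_{j,r}|}.
\]
If $\theta_j<j^{-4}$, then all $\Xi_{j,r}$ vanish. Otherwise $e^{\Sigma_j}\leq j^{C+4}$, and the last term is $O(j^{-2})$ by~\eqref{Xi}. Since $Y_i\leq Y_{(j-1)^{10}}$, there is a constant $K$ such that $Y_{j^{10}}+K\sum_{n>j}n^{-2}$ is, for large $j$, a non-negative supermartingale. It is almost surely bounded, and so is $(Y_i)$.
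\end{proof}

\begin{proposition}\label{local}
Almost surely, for all large $i$, all $d\leq D_i$ and all $c\in\Z$,
\[
|T_{i,1}\cap(c+d\Z)|\leq2W_i|I_i|\frac{f_{i,d}(c)}d+2^{-j(i)/4}|I_i| .
\]
\end{proposition}

\begin{proof}
Write $j=j(i)$ and condition on the blocks up to $j$. We apply Lemma~\ref{thin} to the rounds of the blocks $j<l<i$, of which there are at most $i^2$, and to $U_0=I_i\cap\cF_j\cap(c+d\Z)$. Before a round $(l,r)$ with $l\leq i/4$ we delete all $m$ with $|\Xi_{l,r}(m)|>l^{-2}$. The final set is then $T_{i,1}\cap(c+d\Z)$. By~\eqref{miss} and~\eqref{pilower} we may take
\[
v_{l,r}=\begin{cases}
\min\big(1,\exp\big(l^{-2}-\sum_{b\in\sQ_{l,r}}\rho_b\big)\big)&\text{if }l\leq i/4,\\[2pt]
\exp\big(-(1-\vep_l)\sum_{b\in\sQ_{l,r}}1/b\big)&\text{if }l>i/4.
\end{cases}
\]
These functions are determined by the blocks up to $j$. By~\eqref{ubounds} and~\eqref{slow}, for large $i$,
\[
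\prod_{l,r}v_{l,r}\leq\exp\Big(\sum_{l>j}R_ll^{-2}+2\sum_{i/4<l<i}\vep_l\mu_l\Big)\prod_{j<l<i}u_l\leq2\prod_{j<l<i}u_l .
\]
Thus, outside an event of probability at most $D_i^2i^2\exp(-2^{j/3}/2)$, we have for all $d\leq D_i$ and all $c$
\[
|T_{i,1}\cap(c+d\Z)|\leq2\sum_{m\in I_i\cap(c+d\Z)}w_i(m)+i^22^{-j/3}|I_i| .
\]
These probabilities are summable over $i$.

The function $w_i\mathbf 1_{c+d\Z}$ is a product of $[0,1]$-valued functions with periods at most $\max(N_j,D_i)$, which equals $N_j$ for large $i$. Since $\ln^5N_j\ll i^{1/2}$ and $|I_i|\geq2^i$, Lemma~\ref{long} applies. It shows that the last sum equals $|I_i|\big(W_if_{i,d}(c)/d+O(2^{-j})\big)$.
\end{proof}

\subsection{Completing the covering}
\begin{proof}[Proof of Theorem~\ref{thB}]
In an aimed round $(i,r)$, every $m\in T_{i,r}$ satisfies $\sum_{b\in\sQ_{i,r}}\pi_b(m)\geq1$ by~\eqref{pilower}. It therefore survives with probability at most $1/2$. By Lemma~\ref{thin} and the Borel--Cantelli lemma, almost surely, for all large $i$ and all aimed rounds $(i,r)$,
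\begin{equation}\label{halve}
|T_{i,r+1}\cap(c+d\Z)|\leq\tfrac12|T_{i,r}\cap(c+d\Z)|+2^{-i/3}|I_i|\qquad(d\leq D_i,\ c\in\Z).
\end{equation}
Fix an outcome for which~\eqref{halve} and Propositions~\ref{mean} and~\ref{local} hold. Then $W_i|I_i|\ll2^i\theta_i$. Let $i$ be large. We claim that
\begin{equation}\label{left}
|T_{i,R_i+1}|=o(|\sR_i|).
\end{equation}

If $\theta_i<i^{-4}$, this follows from Proposition~\ref{local} with $d=1$.

Suppose that $\theta_i\geq i^{-4}$. If the rounds of block $i$ before the $r$th are aimed, then Proposition~\ref{local} and~\eqref{halve} give
\begin{equation}\label{induct}
|T_{i,r}\cap(c+d\Z)|\leq2^{2-r}W_i|I_i|\frac{f_{i,d}(c)}d+2^{-j(i)/4}|I_i|\qquad(d\leq D_i,\ c\in\Z).
\end{equation}
Let $r\leq R_i$. The first term is at most $2^{i-r}\vep_if_{i,d}(c)/(2d)$, because $\theta_i=o(\vep_i)$. The second is at most $2^{i-r}\vep_i/(2d)$, because $\vep_i\geq i^{-2}$, $2^r\leq2i^2$, $d\leq D_i$, and $2^{j(i)/4}$ grows faster than any power of $D_i$. So~\eqref{aimed} holds and the $r$th round is aimed too. By induction all rounds of block $i$ are aimed, and~\eqref{induct} with $r=R_i+1$ and $d=1$ gives~\eqref{left}.

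By~\eqref{Ei} and~\eqref{left}, each element of $E_i\cup T_{i,R_i+1}$ can be covered by its own modulus from $\sR_i$. All other elements of $I_i$ are covered by working moduli from the blocks up to $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
Take $L(x)=\max(1,K\ln x)$ with $K$ large. By~\eqref{EGcond}, $L(x)e^{-\Lambda(x)}\to0$. Choose $x_1\geq2$ and $x_{n+1}\geq x_n^2$ such that $L(x)e^{-\Lambda(x)}\leq n^{-2}$ for $x\geq x_n$. Let $k(x)=n$ for $x_n\leq x<x_{n+1}$, and $k(x)=1$ for $x<x_1$. Then $k(x^2)\leq k(x)+1$, and Theorem~\ref{thB} applies.
\end{proof}

\section{Prime moduli}\label{primes}
Now let $\sB$ be the set of primes. Split the blocks as in Section~\ref{rounds} in an arbitrary way, and put $N_i=\max\sB_i$. By the prime number theorem, $N_i\asymp i2^i$ and $N_{i+1}/\min\sB_i\to4$. The reserves have relative density zero, so the working primes satisfy the prime number theorem in arithmetic progressions.

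For a finite set $H\subset\Z$, let $\nu_p(H)$ be the number of classes modulo $p$ that it meets. Put
\[
\sigma_j(H)=\prod_{p}\Big(1-\frac{\nu_p(H)}p\Big),\qquad\sigma_j=\sigma_j(\{0\})\asymp\frac1j,
\]
where $p$ runs over the working primes in the blocks up to $j$. Either $\sigma_j(H)=0$ or $\sigma_j(H)\gg_{|H|}j^{-|H|}$. Recall that $H$ is \textbf{admissible} if $\nu_p(H)<p$ for all $p$.

\subsection{Configurations in the sifted set}
We first show that aiming does not disturb the statistics of $\cF_j$ on long intervals.

\begin{proposition}\label{tuples}
Consider any scheme in which $\pi_p\leq p^{-9/10}$ for all working primes $p$. Almost surely, for every $s\in\N$,
\[
|\{m\in I:m+H\subseteq\cF_j\}|=(1+o(1))\,\sigma_j(H)|I|\qquad(j\to\infty),
\]
uniformly over sets $H$ and intervals $I$ contained in $[-2^{20j},2^{20j}]$ with $|H|\leq s$ and $|I|\geq2^{4j}$.
\end{proposition}

\begin{proof}
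If $\sigma_j(H)=0$, both sides vanish, so assume otherwise. Fix $s$ and $\eta>0$. By Theorem~\ref{fund}, there is $\delta>0$ such that, for large $j$ and $j_1=\lceil\delta j\rceil$, the number of $m\in I$ with $m+H\subseteq\cF_{j_1}$ lies between $1-\eta$ and $1+\eta$ times $\sigma_{j_1}(H)|I|$. Below, implied constants may depend on $s$ and $\delta$.

Consider a round with pool $\sQ$ in a block $l\in(j_1,j]$. Put $\mu=\sum_{p\in\sQ}1/p$ and $\Xi=\sum_{p\in\sQ}(\pi_p-1/p)$. Only $O(1)$ primes of $\sQ$ divide a non-zero difference of elements of $H$, and $\pi_p\leq2^{-9l/10}$. Hence, given the past, the round misses all of $m+H$ with probability
\[
\exp\Big(-\sum_{x\in H}\sum_{p\in\sQ}\pi_p(m+x)\Big)+O(2^{-l/2})=e^{-|H|\mu}+O\Big(2^{-l/2}+\sum_{x\in H}|\Xi(m+x)|\Big).
\]
Likewise, $\gamma=\prod_{p\in\sQ}(1-\nu_p(H)/p)$ equals $e^{-|H|\mu}+O(2^{-l/2})$. Apply Proposition~\ref{loose} with $z=2^l-1$, so that all scales are $1$, and with $\beta=2^{-9l/10}$ and $N=N_l$. It shows that the mean square of $\Xi$ on every translate of $I$ is $O(2^{-2l/3})$.

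Let $X$ and $X'$ count the $m\in I$ for which $m+H$ is uncovered before and after the round. We have shown that, given the past, $\mathbb EX'=\gamma X+O(2^{-l/3}|I|)$. Changing one class changes $X'$ by $O(2^{-l}|I|)$. By Theorem~\ref{mcd}, applied to $\pm X'$, we get $X'=\gamma X+O(2^{-l/3}|I|)$ outside an event of probability $2\exp(-c2^{l/3})$, where $c=c(s)>0$.

There are $2^{O(j)}$ choices of $H$, $I$ and the round. So almost surely, for large $j$, none of these events occurs. The accumulated error is then $O(j^22^{-\delta j/3}|I|)=o(\sigma_j(H)|I|)$. Finally, let $s$ and $1/\eta$ run over $\N$.
\end{proof}

Our classes will follow admissible sets with a large sum of reciprocals.

\begin{lemma}\label{admissible}
For all $h_0,K\geq1$ there is a finite admissible set $\cH\subset[h_0,\infty)$ with $\sum_{h\in\cH}1/h\geq K$.
\end{lemma}

\begin{proof}
For each $p$ choose $c_p$ independently and uniformly from the interval $[\lfloor p/2\rfloor,p]$, which has $n_p\geq2$ elements. Let $G$ consist of the $h\in\N$ with $h\not\equiv c_p\pmod p$ for all $p$. Every finite subset of $G$ is admissible. Let $\chi_p(h)=1$ if $h$ is congruent modulo $p$ to an element of this interval, and $\chi_p(h)=0$ otherwise. For $x\in\N$ and $h\in(x,2x]$,
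\[
\mathbb P(h\in G)=\prod_{p\leq4x+1}\Big(1-\frac{\chi_p(h)}{n_p}\Big)\gg\exp\Big(-\sum_{p\leq4x+1}\frac{\chi_p(h)}{n_p}\Big).
\]
The average of the last sum over $h\in(x,2x]$ is at most $\sum_{p\leq4x+1}(1/p+1/x)=\ln\ln x+O(1)$. By Jensen's inequality, $\mathbb E|G\cap(x,2x]|\gg x/\ln x$. Hence the expectation of $\sum_{h\in G\cap[h_0,x]}1/h$ tends to infinity with $x$.
\end{proof}

\subsection{The scheme}
For each $n\geq1$ fix a finite admissible set $\cH_n\subset[2^{n+4},\infty)$. How large its sum of reciprocals must be is specified in~\eqref{Hn}. To achieve depth $2^n$, block $i$ will be responsible for
\[
I_i^{(n)}=[2^nN_i,2^nN_{i+1}).
\]
Let $T_{i,r}^{(n)}$ be the set of elements of $I_i^{(n)}$ missed in all rounds before $(i,r)$, with $r=R_i+1$ referring to the end of block $i$. Let $J(i)$ be the largest power of $2$ not exceeding $i/5$. For $q\in\sQ_{i,r}$ we define two distributions on $\Z/q\Z$:
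\begin{itemize}
\item $\alpha_q^{(n)}$ is uniform on $A_q^{(n)}=\{0\leq a<q:a+q\cH_n\subseteq\cF_{J(i)}\}$;
\item $\tau_q^{(n)}$ is the distribution modulo $q$ of a uniformly chosen element of $T_{i,r}^{(n)}$.
\end{itemize}
If one of them is undefined, or takes a value above $q^{-9/10}$, we replace it by the uniform distribution. Set
\[
\pi_q=\sum_{n\geq1}2^{-n-1}\big(\alpha_q^{(n)}+\tau_q^{(n)}\big).
\]
Proposition~\ref{tuples} applies to this scheme. The next result shows that every element of $\cH_n$ contributes to covering almost every survivor.

\begin{proposition}\label{cover}
There is $c>0$, independent of the sets $\cH_n$, such that almost surely the following holds for every $n$ and every $h\in\cH_n$. As $i\to\infty$, all but $o(2^i)$ elements $m$ of $I_i^{(n)}\cap\cF_{J(i)}$ satisfy
\begin{equation}\label{ch}
\sum_{q:\ \lfloor m/q\rfloor=h}\alpha_q^{(n)}(m)\geq\frac ch .
\end{equation}
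Here $q$ runs over working primes. For large $i$, all primes in this sum lie in blocks $l$ with $J(i)<l<i$.
\end{proposition}

\begin{proof}
The primes in question satisfy $2^nN_i/(h+1)<q\leq N_{i+1}/16$, which gives the last assertion. Fix an outcome for which Proposition~\ref{tuples} holds, and put $H=\cH_n-h$ and $s=|H|$. Note that $0\in H$.

\step{Localization.}
Cover $I_i^{(n)}$ by $O(h)$ intervals $K=(M,(1+\frac1{2h})M]$ with $2^nN_i-1\leq M\leq2^nN_{i+1}$, and fix one of them. If $m\in K$ and
\[
\Big(1+\frac1{2h}\Big)\frac M{h+1}<q\leq\frac Mh,
\]
then $\lfloor m/q\rfloor=h$. This range of $q$ has length $M/(2h(h+1))$. For large $i$, it has a subinterval of at least half this length whose primes lie in blocks $l$ with a common value $J(l)=j$. We have $j\leq J(i)$ and $\ln M\leq10j$. Let $\cS$ be the set of working primes in this subinterval, so that $|\cS|\geq M/(10h^2\ln M)$. Put
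\[
Z(m)=|\{q\in\cS:m+qH\subseteq\cF_j\}|,\qquad\overline Z=|\cS|\,\frac{\sigma_j(H)}{\sigma_j}.
\]
For $q\in\cS$ we have $\sigma_j(q\cH_n)=\sigma_j(qH)=\sigma_j(H)$. By Proposition~\ref{tuples}, $|A_q^{(n)}|=(1+o(1))\sigma_j(H)q$. If $q$ is counted by $Z(m)$, then $m-hq\in A_q^{(n)}$, and so $\alpha_q^{(n)}(m)\geq h/(2\sigma_j(H)M)$. Consequently, if $Z(m)\geq\overline Z/2$, then the sum in~\eqref{ch} is at least
\[
\frac{|\cS|h}{4\sigma_jM}\geq\frac1{400\,h\,j\sigma_j}\geq\frac ch .
\]
Since $\cF_{J(i)}\subseteq\cF_j$ and $\sigma_j|K|\ll_n2^i$, it suffices to prove that
\begin{equation}\label{variance}
\sum_{m\in K\cap\cF_j}(Z(m)-\overline Z)^2=o\big(\sigma_j|K|\overline Z^2\big).
\end{equation}

\step{Moments.}
The function $Z$ vanishes outside $\cF_j$. By Proposition~\ref{tuples},
\[
|K\cap\cF_j|\sim\sigma_j|K|,\qquad\sum_{m\in K}Z(m)\sim\sigma_j|K|\overline Z,\qquad\sum_{m\in K}Z(m)^2\sim|K|\sum_{q,q'\in\cS}\sigma_j(qH\cup q'H).
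\]
The terms with $q=q'$ are negligible. For the others write
\[
\sigma_j(qH\cup q'H)=\frac{\sigma_j(H)^2}{\sigma_j}\prod_p\lambda_p,\qquad\lambda_p=\frac{(1-\nu_p(qH\cup q'H)/p)(1-1/p)}{(1-\nu_p(H)/p)^2},
\]
where $p$ runs over the working primes in the blocks up to $j$. Then~\eqref{variance} follows once we show that the average of $\prod_p\lambda_p$ over $q\neq q'$ is at most $1+o(1)$.

\step{The singular series.}
The factor $\lambda_p$ depends only on $q$ and $q'$ modulo $p$. A fixed non-zero residue lies outside $qH$ for exactly $p-\nu_p(H)$ of the $p-1$ non-zero values of $q$. It follows that the mean of $\lambda_p$ over non-zero $q,q'$ modulo $p$ equals~$1$.

Fix $y$ larger than $4s$ and than the diameter of $H$, and let $V=\prod_{p\leq y}p$. By the equidistribution of $\cS$ among the reduced classes modulo $V$, the average of $\prod_{p\leq y}\lambda_p$ tends to $1$. To treat the larger primes, put
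\[
\Delta=\prod_{x,x'\in H\setminus\{0\}}(xq-x'q'),
\]
which is non-zero for large distinct primes $q,q'$. If $p>y$ and $p\nmid\Delta$, then $\nu_p(qH\cup q'H)=2s-1$ and $\lambda_p\leq1$. For all $p>y$ we have $\lambda_p\leq1+2s/p$. Therefore
\[
\prod_{p>y}\lambda_p\leq\sum_{g\mid\Delta}\frac{(2s)^{\omega(g)}}g,
\]
where $g$ runs over square-free integers with all prime factors above $y$, and $\omega(g)$ is the number of these factors. By the divisor bound, the terms with $g>\sqrt M$ contribute $o(1)$.

Fix $q$ and the class of $q'$ modulo $V$. The condition $g\mid\Delta$ confines $q'$ to at most $s^{2\omega(g)}$ classes modulo $g$. For $g\leq\sqrt M$ and large $M$, the Brun--Titchmarsh inequality shows that each of them contains a proportion $O_h(1/\varphi(g))$ of the relevant primes $q'$, uniformly in $y$. Hence the average of $\prod_{p>y}\lambda_p$ over these $q'$ is at most
\[
1+O_h\Big(\sum_{g>y}\frac{(2s^3)^{\omega(g)}}{g\varphi(g)}\Big)+o(1).
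\]
The series converges. Letting first $i\to\infty$ and then $y\to\infty$ finishes the proof.
\end{proof}

\subsection{Completing the covering}
\begin{proof}[Proof of Theorem~\ref{thA}]
By Proposition~\ref{tuples}, there is a constant $C$, independent of the sets $\cH_n$, such that almost surely $|I_i^{(n)}\cap\cF_{J(i)}|\leq C2^{n+i}$ for each $n$ and all large $i$. Using Lemma~\ref{admissible}, choose $\cH_n$ so that
\begin{equation}\label{Hn}
C2^n\exp\Big(-c\,2^{-n-1}\sum_{h\in\cH_n}\frac1h\Big)\leq2^{-n-3},
\end{equation}
with $c$ as in Proposition~\ref{cover}. Fix $n$. We show that almost surely, for all large $i$,
\begin{equation}\label{Tn}
|T_{i,r}^{(n)}|\leq2^{i-r-n-1}\qquad(1\leq r\leq R_i+1).
\end{equation}

\step{Before block $i$.}
Condition on the blocks up to $J(i)$. They determine $\alpha_q^{(n)}$ for all $q$ in the blocks before $i$. Let $U_0$ consist of those $m\in I_i^{(n)}\cap\cF_{J(i)}$ that satisfy~\eqref{ch} for every $h\in\cH_n$. Apply Lemma~\ref{thin} to the rounds of the blocks $J(i)<l<i$, with
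\[
v_{l,r}=\exp\Big(-2^{-n-1}\sum_{q\in\sQ_{l,r}}\alpha_q^{(n)}\Big).
\]
The sums in~\eqref{ch} for different $h$ involve disjoint sets of primes. So, by~\eqref{Hn} and the Borel--Cantelli lemma, almost surely at most $2^{i-n-3}+o(2^i)$ elements of $U_0$ survive. By Proposition~\ref{cover}, only $o(2^i)$ elements of $I_i^{(n)}\cap\cF_{J(i)}$ lie outside $U_0$. This proves~\eqref{Tn} for $r=1$.

\step{Inside block $i$.}
Suppose that~\eqref{Tn} holds for some $r\leq R_i$, and write $T=T_{i,r}^{(n)}$. If $|T|\leq2^{i-r-n-2}$, then~\eqref{Tn} holds for $r+1$. Otherwise $|T|\gg_n2^i/i^2$. Each class modulo $q\in\sQ_{i,r}$ contains $O_n(1)$ elements of $T$, so for large $i$ the distribution $\tau_q^{(n)}$ has not been replaced by the uniform one. Every $m\in T$ then satisfies
\[
\sum_{q\in\sQ_{i,r}}\pi_q(m)\geq\frac{2^{i-r}2^{-n-1}}{|T|}\geq1 .
\]
By Lemma~\ref{thin}, $|T_{i,r+1}^{(n)}|\leq|T|/e+2^{-i/3}|I_i^{(n)}|\leq|T|/2$ outside an event of probability $\exp(-2^{i/3}/2)$. These probabilities are summable over all rounds, and~\eqref{Tn} follows.

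\step{The reserves.}
Fix an outcome for which~\eqref{Tn} holds for every $n$ and all $i\geq i(n)$. In each $\sR_i$ choose disjoint subsets of sizes $2^{-n}|\sR_i|$, $1\leq n\leq i-R_i$. For large $i$, the $n$th subset has more elements than $T_{i,R_i+1}^{(n)}$, so we can use it to cover that set. Then every $m\in I_i^{(n)}$ is covered by a prime not exceeding $N_i$, and hence $t(m)\geq2^n$. For each $n$, the intervals $I_i^{(n)}$ with large $i$ exhaust all large integers. Thus $t(m)\to\infty$.
\end{proof}

\end{document}
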